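\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Persistence of vacuum and slow convergence]{Persistence of vacuum and slow convergence to equilibrium for compressible flows with Bresch--Desjardins viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large time behaviour of the compressible Navier--Stokes equations with viscosity proportional to the density, which include the viscous shallow water system. In one dimension, vacuum is known to disappear in finite time from weak solutions with finite energy and finite Bresch--Desjardins entropy. We show that this fails in dimensions two and three. For a class of large radial data we construct global weak solutions whose energy decays exponentially, and we prove that their vacuum disappears if and only if an explicit integral of the initial density is finite. For instance, a spherical cavity at whose wall the density grows like the distance to the power $\beta>1$ closes if and only if $\beta>2$.

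Persistent vacuum also obstructs relaxation. In a three-dimensional periodic pipe, we construct weak solutions with bounded density whose energy tends to zero more slowly than any prescribed function.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main results}

Entropy estimates are the main tool for studying the large time behaviour of weak solutions to compressible flows. When the viscosity vanishes together with the density, the dissipation degenerates at vacuum. Whether vacuum survives then becomes a central question for the convergence to equilibrium.

\medskip
We consider the system
\begin{equation}\label{NS}
\partial_t\rho+\dv(\rho U)=0,\qquad
\partial_t(\rho U)+\dv(\rho U\otimes U)+\nabla\rho^\gamma=\dv(\rho\,\mathbb DU)
\end{equation}
for the density $\rho\ge0$ and the velocity $U$ in a domain $\Omega$ of finite volume, with $U=0$ on $\partial\Omega$. Here $\gamma>1$ and $\mathbb DU$ is the symmetric part of $\nabla U$. Constants in front of the pressure and the viscous term have been removed by rescaling time and density. For $\gamma=2$ in two dimensions, \eqref{NS} is the viscous shallow water system.

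Let $\bar\rho>0$ be the mean density and
$\Pi(\rho)=(\gamma-1)^{-1}\big(\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)\big)$.
The relative energy and the Bresch--Desjardins entropy \cite{BD} are
\[
\E=\int_\Omega\Big(\tfrac12\rho|U|^2+\Pi(\rho)\Big)dx,\qquad
\B=\int_\Omega\Big(\tfrac12\big|\sqrt\rho\,U+2\nabla\sqrt\rho\big|^2+\Pi(\rho)\Big)dx .
\]
They lead to the usual notion of solution.

\begin{definition}[Weak solutions]\label{def:weak}
A pair $(\rho,U)$ with $\E(0)+\B(0)<\infty$ is a global weak solution of \eqref{NS} if there is a matrix field $\T\in L^2((0,\infty)\times\Omega)$, with symmetric part $\T^s$ and antisymmetric part $\T^a$, such that:
\begin{itemize}
\item the identity
\begin{equation}\label{T}
\sqrt\rho\,\T=\nabla(\rho U)-2\sqrt\rho\,U\otimes\nabla\sqrt\rho
\end{equation}
holds, and $\rho U=0$ on $\partial\Omega$;
\item \eqref{NS} and the initial conditions hold in the sense of distributions, with $\sqrt\rho\,\T^s$ in place of $\rho\,\mathbb DU$;
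\item for almost all $t>0$,
\[
\E(t)+\int_0^t\!\!\int_\Omega|\T^s|^2\le\E(0),\qquad
\B(t)+\int_0^t\!\!\int_\Omega\Big(|\T^a|^2+\tfrac4\gamma|\nabla\rho^{\gamma/2}|^2\Big)\le\B(0).
\]
\end{itemize}
\end{definition}

In one dimension, H.-L.~Li, J.~Li and Z.~Xin \cite{LLX} proved that the density of such solutions becomes strictly positive after a finite time. Two questions arise in higher dimensions. Does vacuum still disappear? Does the energy decay exponentially, as it does for constant viscosity? We show that, in the class of Definition \ref{def:weak}, the answer to the first question is no in dimensions two and three, and the answer to the second is no in dimension three.

\medskip
Our first result concerns radial flows $\rho=\rho(t,r)$, $U=u(t,r)x/r$ in the unit ball $B\subset\mathbb R^d$, where $r=|x|$. We assume that
\begin{equation}\label{range}
d=2,\ \gamma>1\qquad\text{or}\qquad d=3,\ 1<\gamma<3 .
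\end{equation}
For a radial initial density we set
\begin{equation}\label{I}
m_0(r)=\int_0^r\rho_0(s)s^{d-1}ds,\qquad
I_\pm=\int_{\{m_0>0\}}\frac{(\rho_0'(r))_\pm}{m_0(r)^{1-1/d}}\,r^{d-1}dr ,
\end{equation}
where $a_\pm=\max\{\pm a,0\}$.

\begin{definition}[Admissible data]
Radial data $(\rho_0,u_0)$ are called admissible if $0\le\rho_0\in L^\infty(B)$, $\rho_0\not\equiv0$, $\sqrt{\rho_0}\in H^1(B)$, $\rho_0u_0^4\in L^1(B)$ and $I_-<\infty$.
\end{definition}

The integrals \eqref{I} can diverge only at the innermost point of the support of $\rho_0$. In particular, $I_-$ is finite whenever $\rho_0$ is nondecreasing near that point.

\begin{theorem}[A criterion for the vanishing of vacuum]\label{theo:main}
Assume \eqref{range} and let $(\rho_0,u_0)$ be admissible. Then \eqref{NS} has a global radial weak solution in $B$ such that $\rho$ is bounded on $(0,\infty)\times B$, $\rho(t)$ is continuous on $\overline B$ for every $t$, and
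\begin{equation}\label{exp}
\E(t)\le Ce^{-\lambda t}\qquad\text{for almost all }t>0,
\end{equation}
with constants $C,\lambda>0$. For this solution the following alternative holds.
\begin{itemize}
\item[(i)] If $I_+<\infty$, then $\rho(t)\to\bar\rho$ uniformly on $\overline B$. In particular, all vacuum disappears in finite time.
\item[(ii)] If $I_+=\infty$, then $\rho(t,0)=0$ for every $t\ge0$.
\end{itemize}
\end{theorem}

The criterion involves neither the pressure law nor the initial velocity. For $d=1$, $I_+$ would be the positive variation of $\rho_0$, which is always finite, in agreement with \cite{LLX}. For $d=2,3$ both cases occur. A simple example of (ii) is
\[
d=3,\qquad \rho_0=\big(|x|-\tfrac12\big)_+^2,\qquad u_0=0 .
\]
Here a whole ball remains empty for all times, see Theorem \ref{theo:cavity}.

\begin{remark}
The solution is a limit of strong solutions on annuli, and Theorem \ref{theo:main} holds for every such limit. We do not address uniqueness among weak solutions.
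\end{remark}

Let us place Theorem \ref{theo:main} among earlier results.
\begin{itemize}
\item[$\bullet$] The stability of weak solutions to \eqref{NS} is due to Mellet and Vasseur \cite{MV}. Existence was proved in \cite{VY,LX}, and in \cite{LV} for data with only finite energy and entropy. Radial weak solutions were constructed in \cite{GJX}, and their particle paths away from the centre were described in \cite{GLX}.
\item[$\bullet$] The proof in \cite{LLX} rests on the one-dimensional embedding of $H^1$ into the continuous functions. For radial flows, higher integrability of the velocity and of the effective velocity $U+\nabla\log\rho$ has become a substitute. It underlies the recent theory of large regular solutions, see \cite{CZZ,HMZ,Rad}. Finite time vanishing of vacuum for classes of large radial data was obtained by Lei and Liang \cite{LL}, see also \cite{HMZ}. We know of no earlier necessary condition for vanishing, and of no example of a vacuum that persists.
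\item[$\bullet$] For constant viscosity in bounded domains, the energy of weak solutions decays exponentially. See \cite{FZZ} for bounded densities and \cite{SX} for finite energy solutions. For degenerate viscosity, exponential decay is known in the presence of a linear drag term \cite{BGLV}, and for regular radial flows without vacuum \cite{Rad}.
\end{itemize}
By H\"older's inequality, $I_\pm<\infty$ whenever $\nabla\rho_0^{1/q}\in L^q(B)$ for some $q>d$. Part (i) is thus a borderline form of a known mechanism. The main new points are part (ii) and the resulting equivalence.

\medskip
By \eqref{exp}, vacuum at the centre does not slow down a radial flow. The situation changes when the fluid can move along the vacuum. A thin filament of fluid inside an empty tube feels no friction until the tube collapses onto it, and we show that this can be delayed for as long as we wish. This gives our second result.

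\begin{theorem}[Arbitrarily slow convergence in three dimensions]\label{theo:slow}
Let $\gamma>1$ and $\Omega=B\times(\mathbb R/\mathbb Z)$, where $B\subset\mathbb R^2$ is the unit disc. Let $\omega:[0,\infty)\to(0,1]$ be any nonincreasing function tending to zero. Then \eqref{NS} has a global weak solution in $\Omega$ such that, outside a null set of times,
\[
\E(t)\ge\omega(t)\qquad\text{and}\qquad \E(t)\to0\quad\text{as }t\to\infty .
\]
Moreover, $\E(0)$, $\B(0)$ and $\sup_{t,x}\rho$ are bounded by a constant depending only on $\gamma$.
\end{theorem}

\begin{remark}
The initial velocity in Theorem \ref{theo:slow} has finite energy but is unbounded, and we do not impose the logarithmic moment of \cite{MV}. The theorem does not decide whether general three-dimensional flows with smooth, strictly positive data relax exponentially.
\end{remark}

\noindent{\bf Notations:}
\begin{itemize}
\item[$\bullet$] We write $m(t,r)=\int_0^r\rho(t,s)s^{d-1}ds$ and use $h=m(t,r)$ as the mass variable, so that $dh=\rho r^{d-1}dr$. A function of $r$ on $\{\rho(t)>0\}$, including $r$ itself, is also regarded as a function of almost every $h$. The norm of $L^q(dh)$ is $\|\cdot\|_q$.
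\item[$\bullet$] We put $\sigma=\partial_r\log\rho$ and $\sigma_0(h)=\sigma(0,h)$. Since $\rho_r=0$ almost everywhere on $\{\rho=0\}$,
\begin{equation}\label{change}
\rho_r\,r^{d-1}dr=\sigma\,dh,\qquad I_\pm=\int(\sigma_0)_\pm\,h^{-1+1/d}\,dh .
\end{equation}
\item[$\bullet$] $a\asymp b$ means that $a/b$ lies between two positive constants.
\end{itemize}

\noindent{\bf Organisation of the paper:} Section \ref{sec:2} contains the proof of Theorem \ref{theo:main} and an application to the collapse of a cavity. Theorem \ref{theo:slow} is proved in Section \ref{sec:3}.

\section{Proof of Theorem \ref{theo:main} and Applications}\label{sec:2}
\subsection{Proof of Theorem \ref{theo:main}}\hfill

\medskip
\noindent{\bf Approximate solutions.}\\
As in \cite{GJX}, we remove a small ball around the origin. For small $\eps>0$ we solve \eqref{NS} in $A_\eps=\{\eps<|x|<1\}$, with $u=0$ on both boundary spheres, and use the mass variable
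\[
m^\eps(t,r)=\int_0^\eps(\rho_0+\eps)s^{d-1}ds+\int_\eps^r\rho^\eps(t,s)s^{d-1}ds .
\]
It is constant along particle paths.

Adding $\eps$ to $\rho_0$ increases neither $\|\nabla\sqrt{\rho_0}\|_{L^2}$ nor $I_-$. The parts of both functionals over $[\eps,1]$ are continuous under small $H^1(\eps,1)$ perturbations of $\rho_0+\eps$. We can therefore choose $\rho_0^\eps\in C^\infty[\eps,1]$ and $u_0^\eps\in C_c^\infty(\eps,1)$ such that
\begin{equation}\label{data}
\begin{gathered}
\tfrac\eps2\le\rho_0^\eps-\rho_0\le2\eps,\qquad \int(\sigma_0^\eps)_-h^{-1+1/d}dh\le I_-+1,\\
1_{A_\eps}\nabla\sqrt{\rho_0^\eps}\to\nabla\sqrt{\rho_0}\ \text{ in }L^2(B),\qquad
1_{A_\eps}(\rho_0^\eps)^{1/4}u_0^\eps\to\rho_0^{1/4}u_0\ \text{ in }L^4(B).
\end{gathered}
\end{equation}

On $A_\eps$ this is a nondegenerate problem in one space variable. By the classical theory (see e.g.\ \cite{AKM}), it has a local strong solution with $0<\rho\in C_tH^1$ and $u\in C_tH^1_0\cap L^2_tH^2$. This solution can be continued as long as $\rho$, $1/\rho$ and $\|\sigma\|_2$ remain bounded. We drop the index $\eps$ until Proposition \ref{prop:limit}.

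Let a dot denote $\partial_t+u\partial_r$, that is, the time derivative at fixed $h$. The equations read
\[
\dot\rho=-\rho\Big(u_r+(d-1)\frac ur\Big),\qquad
\rho\dot u+(\rho^\gamma)_r=(\rho u_r)_r+(d-1)\rho\Big(\frac ur\Big)_r .
\]
The first one gives $\dot\sigma=-u_{rr}-(d-1)(u/r)_r-\sigma u_r$. Hence the effective velocity $w=u+\sigma$ of Bresch and Desjardins satisfies
\begin{equation}\label{w}
\dot w=-k(w-u),\qquad k=\gamma\rho^{\gamma-1}.
\end{equation}
Testing the momentum equation with $u$, and \eqref{w} with $\rho w$, yields
\begin{equation}\label{ent}
\frac{d\E}{dt}=-\D,\quad \D:=\int_{A_\eps}\rho\Big(u_r^2+(d-1)\frac{u^2}{r^2}\Big)dx,\qquad
\frac{d\B}{dt}=-\frac4\gamma\int_{A_\eps}|\nabla\rho^{\gamma/2}|^2dx .
\end{equation}
For even $n$, testing with $u^{n-1}$ and applying Young's inequality to the pressure term gives
\begin{equation}\label{un}
\frac d{dt}\int\rho u^n\,dx+\int\frac{\rho u^n}{r^2}\,dx\le C_n\int\rho^{2\gamma-1}u^{n-2}\,dx .
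\end{equation}

The next lemma adapts an argument of Haspot \cite{Has}.

\begin{lemma}\label{lem:global}
The approximate solutions exist for all times.
\end{lemma}
\begin{proof}
We work on a bounded time interval, with constants that may depend on its length and on $\eps$. By \eqref{ent}, $\rho$, $\|\sigma\|_2$ and $\|\rho_h\|_2$ are bounded. By \eqref{un}, so is every $\|u\|_n$. Choose an even $n$ with $n(\gamma-1)\ge1$. Since $u$ vanishes on the boundary,
\[
\|ku\|_\infty^n\le C\int\big(|\rho_h|u^n+\rho|u_h||u|^{n-1}\big)dh\le C(1+\D^{1/2}).
\]
Thus $\|ku\|_\infty$ is integrable in time, and $w$ is bounded by \eqref{w}. Next,
\[
\frac d{dt}\int\frac{dx}\rho=2\int\frac{\sigma(w-\sigma)}\rho\,dx\le\frac12\|w\|_\infty^2\int\frac{dx}\rho ,
\]
so $\int\rho^{-2}dh$ is bounded. If $\rho(t)$ attains its minimum $\rho_*$ at $h_*$, then $\rho\le\rho_*+C|h-h_*|^{1/2}$. The integral of the inverse square of the right hand side tends to infinity as $\rho_*\to0$. Hence $\rho_*$ is bounded away from zero.
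\end{proof}

\noindent{\bf Uniform estimates.}\\
We now show that $\sigma$ equals a damped copy of $\sigma_0$, up to an error in $L^4$. Weighted estimates of the velocity like the one used below are a common tool for radial flows, cf.\ \cite{CZZ,HMZ}. The bound on the density needs only the negative part of $\sigma_0$.

\begin{lemma}\label{lem:uniform}
There is a constant $K$, depending only on $d$, $\gamma$ and an upper bound for
\begin{equation}\label{size}
\|\rho_0\|_{L^\infty}+\|\nabla\sqrt{\rho_0}\|_{L^2}+\|u_0\|_4+I_- ,
\end{equation}
such that, for small $\eps$ and all $t\ge0$, we have $\rho\le K$, $\|u(t)\|_4\le K$ and
\begin{equation}\label{rep}
\sigma(t,h)=\Theta(t,h)\,\sigma_0(h)+f(t,h),\qquad e^{-Kt}\le\Theta\le1,\qquad\|f(t)\|_4\le K .
\end{equation}
\end{lemma}
\begin{proof}
Fix $T$, and let $M$ be the maximum of $\|\rho_0\|_{L^\infty}+1$ and $\sup_{t\le T}\|\rho(t)\|_{L^\infty}$. The constants $C$ below do not depend on $T$ or $\eps$.

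By \eqref{ent}, $\nabla\sqrt\rho$ is bounded in $L^2$. Together with the conservation of mass, this gives $\sqrt{\rho(t,r)}\le C+C(\int_r^1s^{1-d}ds)^{1/2}$. Therefore
\[
\rho\le C(1+|\log r|)\quad(d=2),\qquad \rho\le C/r\quad(d=3).
\]
Put $q=0$ if $d=2$, and $q=(\gamma-2)_+<1$ if $d=3$. Then $r\rho^{\gamma-1}\le CM^q$ and $r^2k\le C$. For $n=4$, the right hand side of \eqref{un} is at most $CM^{2q}\D$, so
\begin{equation}\label{u4}
\sup_{t\le T}\|u\|_4^4+\int_0^T\!\!\int\frac{u^4}{r^2}\,dh\,dt\le CM^{2q}.
\end{equation}

Let $\Theta=\exp(-\int_0^tk\,ds)$, the integral being taken at fixed $h$. By \eqref{w}, the function $v=w-\Theta w(0)$ satisfies $\dot v=-k(v-u)$ and $v(0)=0$. Since $4v^3(u-v)\le u^4-v^4$,
\[
\|v(t)\|_4^4\le\int_0^t\!\!\int ku^4\,dh\,ds\le CM^{2q}.
\]
Thus $\sigma=\Theta\sigma_0+f$, where $f=\Theta u(0)+v-u$ and $\|f\|_4\le CM^{q/2}$.

Integrating $\rho_r$ inwards from $r=1$ and using \eqref{change}, we obtain
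\[
\rho(t,\cdot)\le C+\int(\sigma_0)_-\,r^{1-d}dh+\|f\|_4\Big(\int_\eps^1\rho\,r^{-(d-1)/3}dr\Big)^{3/4}.
\]
Since $h\le Mr^d/d$, the first integral is at most $CM^{1-1/d}$ by \eqref{data}. The last integral is bounded if $d=2$. If $d=3$, it is at most $\int_0^1\min\{M,C/r\}r^{-2/3}dr\le CM^{2/3}$. Altogether,
\[
M\le C\big(1+M^{2/3}+M^{(1+q)/2}\big).
\]
Both exponents are less than one, so $M\le C$. All the assertions follow.
\end{proof}

The dissipation $\D$ does not control the potential energy. We recover this part by adding a corrector to $\E$, as in \cite{FZZ}.

\begin{lemma}\label{lem:exp}
The estimate \eqref{exp} holds with constants independent of $\eps$.
\end{lemma}
\begin{proof}
Here $\bar\rho$ is the mean over $A_\eps$. As $0\le\rho\le K$, both $\Pi(\rho)$ and $(\rho^\gamma-\bar\rho^\gamma)(\rho-\bar\rho)$ are comparable to $(\rho-\bar\rho)^2$. The field
\[
\Xi=\frac x{r^d}\int_\eps^r(\rho-\bar\rho)s^{d-1}ds
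\]
is curl free, vanishes on $\partial A_\eps$, and satisfies $\dv\Xi=\rho-\bar\rho$ and $\partial_t\Xi=-\rho U$. Hence $\|\nabla\Xi\|_{L^2}=\|\rho-\bar\rho\|_{L^2}$. Moreover, $|\Xi|\le|\nabla\Xi|\le C$. Since $\int\rho|U|^2dx\le\D$,
\begin{align*}
\frac d{dt}\int\rho U\cdot\Xi\,dx
&=\int\Big((\rho^\gamma-\bar\rho^\gamma)(\rho-\bar\rho)+\rho(U\otimes U-\nabla U):\nabla\Xi-\rho^2|U|^2\Big)dx\\
&\ge c\|\rho-\bar\rho\|_{L^2}^2-C\D .
\end{align*}
For small $\delta>0$, the functional $\mathcal L=\E-\delta\int\rho U\cdot\Xi\,dx$ therefore satisfies $\mathcal L\asymp\E$ and $\mathcal L'\le-\lambda\mathcal L$.
\end{proof}

\noindent{\bf Passage to the limit.}

\begin{proposition}\label{prop:limit}
Along a subsequence, the approximate solutions converge to a global weak solution. It satisfies \eqref{exp} and $\rho\le K$, and \eqref{rep} holds for every $t\ge0$.
\end{proposition}
\begin{proof}
The compactness argument is that of \cite{MV,GJX}. All quantities defined on $A_\eps$ are extended by zero.

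On each interval $\delta\le r\le1$, $\rho^\eps$ is bounded in $L^\infty_tH^1$ and $\partial_t\rho^\eps$ is bounded in $L^\infty_tH^{-1}$. Hence a subsequence of $\rho^\eps$ converges locally uniformly on $[0,\infty)\times(0,1]$. On the same intervals and locally in time, $\rho^\eps u^\eps$ is bounded in $L^2_tW^{1,1}$ and its time derivative is bounded in $L^2_tW^{-1,1}$. By the Aubin--Lions lemma, we may assume that it converges almost everywhere. The bound on $\|u^\eps\|_4$ then gives
\[
\sqrt{\rho^\eps}\,U^\eps\to\sqrt\rho\,U\qquad\text{in }L^2((0,T)\times B)\text{ for every }T .
\]
Let $\T$ be a weak $L^2$ limit of $\sqrt{\rho^\eps}\nabla U^\eps$. We can pass to the limit in \eqref{NS} and \eqref{T} against test functions that vanish near the origin. For \eqref{T}, they need not vanish on $\partial B$, which gives the boundary condition.

The functions under a space derivative, namely $\rho U$, $\rho U\otimes U$, $\rho^\gamma$ and $\sqrt\rho\,\T$, are square integrable, locally in time. The gradient of a cutoff at distance $\delta$ from the origin tends weakly to zero in $L^2(B)$. So the restriction on the test functions can be dropped. For the same reason, $\sqrt\rho$ and $\rho^{\gamma/2}$ have weak gradients in all of $B$. The energy and entropy inequalities and \eqref{exp} follow from \eqref{data}, \eqref{ent}, Lemma \ref{lem:exp} and lower semicontinuity.

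Now fix $t\ge0$. Then $m^\eps(t)\to m(t)$ uniformly, and $\rho^\eps(t)\rightharpoonup\rho(t)$ in $H^1(\delta,1)$. For $\phi\in C_c(0,m_0(1))$ we get
\[
\int\sigma^\eps\phi\,dh=\int\rho_r^\eps\,\phi(m^\eps)r^{d-1}dr\longrightarrow\int\rho_r\,\phi(m)r^{d-1}dr=\int\sigma\phi\,dh .
\]
Thus $\sigma^\eps(t)\rightharpoonup\sigma(t)$ in $L^2(dh)$. At $t=0$ the norms also converge, by \eqref{data}, so $\sigma_0^\eps\to\sigma_0$ strongly. Taking a weak-$*$ limit of $\Theta^\eps(t)$ and a weak limit of $f^\eps(t)$ gives \eqref{rep}.
\end{proof}

The remaining arguments take place at a fixed time and rest on \eqref{rep}.

\begin{proof}[Proof of Theorem \ref{theo:main}]
From $\rho\le K$ we have $r^{1-d}\le Ch^{-1+1/d}$. Moreover,
\begin{equation}\label{43}
h^{-1+1/d}\in L^{4/3}(0,m_0(1))\qquad\text{for }d=2,3 .
\end{equation}
By \eqref{change} and \eqref{rep}, the negative variation of $\rho(t,\cdot)$ on $(0,1]$ is
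\[
\int\sigma_-r^{1-d}dh\le C\int\big((\sigma_0)_-+|f|\big)h^{-1+1/d}dh<\infty .
\]
As $\rho$ is bounded, the positive variation is finite too. Hence $\rho(t)$ extends continuously to the origin, and
\begin{equation}\label{key}
e^{-Kt}\int(\sigma_0)_+\,r(t,h)^{1-d}dh\le\int(\sigma_++|f|)\,r^{1-d}dh<\infty .
\end{equation}
If $\rho(t,0)>0$ for some $t$, then $r(t,h)\le C_th^{1/d}$, and \eqref{key} gives $I_+<\infty$. This proves (ii).

Suppose that $I_+<\infty$. For $r<r'$,
\[
|\rho(t,r')-\rho(t,r)|\le C\int_{m(t,r)}^{m(t,r')}\big(|\sigma_0|+|f|\big)h^{-1+1/d}dh .
\]
The interval of integration has length at most $K(r'-r)$. The function $|\sigma_0|h^{-1+1/d}$ is integrable and independent of $t$. The term containing $f$ is controlled by \eqref{43} and H\"older's inequality. Hence the family $\{\rho(t)\}_{t\ge0}$ is equicontinuous on $[0,1]$.

Since $t\mapsto\rho(t)$ is continuous in $L^2(B)$, \eqref{exp} shows that $\rho(t)\to\bar\rho$ in $L^2(B)$. By the Arzel\`a--Ascoli theorem, the convergence is uniform. This proves (i).
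\end{proof}

\subsection{Application to the collapse of a cavity}

Theorem \ref{theo:main}(ii) gives vacuum at one point. We now show that for a regular wall profile a whole ball stays empty. We allow a mass $h_0$ inside the wall, as this will be needed in Section \ref{sec:3}.

\begin{lemma}\label{lem:wall}
Let $\kappa(\eta)=\eta^{-a}|\log\eta|^{-\ell}$, with $1/d\le a\le1/2$ and $\ell\ge0$, satisfy
\begin{equation}\label{div}
\int_0^{1/2}\kappa(\eta)\,\eta^{-1+1/d}d\eta=\infty .
\end{equation}
Suppose that $h_0\ge0$ and $\sigma_0(h_0+\eta)\asymp\kappa(\eta)$ for $0<\eta<\eta_0$. Then for every $T$ there is $R_T>0$ such that
\[
m(t,R_T)\le h_0\qquad\text{for }0\le t\le T .
\]
The radius $R_T$ depends only on $T$, $K$, $\kappa$, $\eta_0$ and the constants of comparability. In particular, it does not depend on $h_0$.
\end{lemma}
\begin{proof}
Constants depend only on the listed quantities. Fix $t\le T$. Let $R=\max\{r:m(t,r)\le h_0\}$, and put $\eta(r)=m(t,r)-h_0>0$ for $r>R$. By \eqref{rep},
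\[
c\kappa-|f|\le\sigma\le C\kappa+|f|,\qquad \int_{h_0}^{h_0+\eta}|f|\,dh\le K\eta^{3/4}.
\]
Note that $\int_0^\eta\kappa\asymp\eta\kappa(\eta)$. Also $\eta^{3/4}=o(\eta\kappa(\eta))$, because $a>1/4$.

Since $(r^{d-1}\rho)_r\ge r^{d-1}\rho_r$, there is $\eta_1>0$ such that
\[
\eta'(r)=r^{d-1}\rho\ge\int_{h_0}^{h_0+\eta}\sigma\,dh\ge c\,\eta\,\kappa(\eta)\qquad\text{as long as }\eta\le\eta_1 .
\]
Separating variables, we get $r\le R+C/\kappa(\eta)$. Next, integrating $(r^d\rho)_r$ gives
\[
r^d\rho(t,r)=R^d\rho(t,R)+d\,\eta+\int_{h_0}^{h_0+\eta}r\sigma\,dh .
\]
Suppose that $R\le\min\{\eta^{1/d},1/\kappa(\eta)\}$. Then the first term on the right is at most $K\eta$, and $r\le C/\kappa(\eta)$. The integral therefore lies between $-C\eta^{3/4}/\kappa(\eta)$ and $C\eta$. After decreasing $\eta_1$, we conclude that
\begin{equation}\label{comp}
\eta\le r^d\rho\le C\eta\qquad\text{if }\eta\le\eta_1\text{ and }R\le\min\{\eta^{1/d},1/\kappa(\eta)\}.
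\end{equation}

Let $0<\eta_2<\eta_1$, and assume that $R$ is at most
\[
R_T:=\min_{\eta_2\le\eta\le\eta_1}\min\{\eta^{1/d},1/\kappa(\eta)\}.
\]
We integrate the identity $d\,\partial_h\rho^{1/d}=\sigma\,(r^d\rho)^{-1+1/d}$ over $\eta_2\le\eta\le\eta_1$. By \eqref{comp} and \eqref{43},
\[
dK^{1/d}\ge c\int_{\eta_2}^{\eta_1}\kappa(\eta)\eta^{-1+1/d}d\eta-C ,
\]
with $c$ and $C$ independent of $\eta_2$. By \eqref{div}, this is false once $\eta_2$ is fixed sufficiently small. For that choice, $R>R_T$.
\end{proof}

\begin{theorem}[Sharp thresholds for the closing of a cavity]\label{theo:cavity}
Let $(\rho_0,u_0)$ be admissible, with $\rho_0=0$ on $[0,R_0]$ for some $R_0\in(0,1)$. Consider the solution of Theorem \ref{theo:main}, and let $R(t)$ be the radius of the largest centred ball on which $\rho(t)=0$.
\begin{itemize}
\item[(a)] Let $d=3$ and $\rho_0'(R_0+s)\asymp s^{\beta-1}$ for small $s>0$, with $\beta>1$. If $\beta>2$, all vacuum disappears in finite time. If $\beta\le2$, then $0<R(t)\le Ce^{-\lambda t/3}$ for all $t\ge0$.
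\item[(b)] Let $d=2$ and $\rho_0'(R_0+s)\asymp|\log s|^{-b}$ for small $s>0$, with $b>1$. If $b>2$, all vacuum disappears in finite time. If $b\le2$, then $0<R(t)\le Ce^{-\lambda t/2}$ for all $t\ge0$.
\end{itemize}
\end{theorem}
The conditions $\beta>1$ and $b>1$ say exactly that $\sqrt{\rho_0}$ is in $H^1$ near the wall. So each of the four cases occurs.
\begin{proof}
In both cases $\sigma_0\asymp1/s$ near the wall. In (a) we have $h\asymp s^{\beta+1}$, so $\sigma_0\asymp h^{-1/(\beta+1)}$. In (b) we have $h\asymp s^2|\log s|^{-b}$, so $\sigma_0\asymp h^{-1/2}|\log h|^{-b/2}$. By \eqref{change}, $I_+<\infty$ precisely when $\beta>2$, respectively $b>2$, and then Theorem \ref{theo:main}(i) applies. Otherwise, Lemma \ref{lem:wall} with $h_0=0$ gives $R(t)>0$. The upper bounds follow from $\Pi(0)|B|R(t)^d\le\int\Pi(\rho(t))\,dx\le Ce^{-\lambda t}$.
\end{proof}

\section{Proof of Theorem \ref{theo:slow}}\label{sec:3}

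\subsection{Adding an axial velocity}
From now on $d=2$, and $r$ is the distance from the axis of the pipe. We look for solutions of the form
\begin{equation}\label{ansatz}
\rho=\rho(t,r),\qquad U=u(t,r)e_r+\theta(t,r)e_3 .
\end{equation}
Then \eqref{NS} splits into the planar radial system for $(\rho,u)$ and the linear equation
\begin{equation}\label{theta}
\partial_t(\rho\theta)+\dv(\rho\theta\,ue_r)=\tfrac12\dv(\rho\nabla\theta).
\end{equation}

\begin{lemma}\label{lem:axial}
Let $(\rho_0,u_0)$ be admissible, and let $\theta_0\ge0$ be radial with $\rho_0\theta_0^2\in L^1(B)$. Then \eqref{NS} has a global weak solution of the form \eqref{ansatz} in $\Omega$, with $(\rho,u)$ as in Proposition \ref{prop:limit} and $\E(t)\to0$. If $\rho=0$ on $[0,T]\times(r_1,r_2)$, where $0<r_1<r_2<1$, then
\begin{equation}\label{mom}
\int_0^{r_1}\rho\theta\,r\,dr=\int_0^{r_1}\rho_0\theta_0\,r\,dr\qquad\text{for almost all }t\in(0,T).
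\end{equation}
\end{lemma}
\begin{proof}
We solve \eqref{theta} on $A_\eps$ with coefficients $(\rho^\eps,u^\eps)$. We impose $\theta=0$ at $r=1$, $\theta_r=0$ at $r=\eps$, and the initial value $\theta_0^\eps=\min\{\theta_0,\eps^{-1/4}\}$. By \eqref{data}, $\sqrt{\rho_0^\eps}\,\theta_0^\eps\to\sqrt{\rho_0}\,\theta_0$ in $L^2$. Solutions of this linear problem obey the maximum principle and
\begin{equation}\label{thetaE}
\frac d{dt}\int\rho\theta^2dx=-\int\rho|\nabla\theta|^2dx .
\end{equation}
Let $\theta^{\eps,N}$ be the solution with initial value $\min\{\theta_0^\eps,N\}$. Then $0\le\theta^{\eps,N}\le N$, and
\begin{equation}\label{tail}
\limsup_{\eps\to0}\ \sup_t\int\rho^\eps(\theta^\eps-\theta^{\eps,N})^2dx\le\int\rho_0(\theta_0-N)_+^2dx .
\end{equation}
The right hand side tends to zero as $N\to\infty$. For fixed $N$, the argument of Proposition \ref{prop:limit} shows that $\sqrt{\rho^\eps}\,\theta^{\eps,N}$ is relatively compact in $L^2((0,T)\times B)$. By \eqref{tail}, a subsequence of $\sqrt{\rho^\eps}\,\theta^\eps$ converges there as well.

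We can therefore pass to the limit in \eqref{theta}. The Neumann condition at $r=\eps$ allows test functions that do not vanish on the axis. The identity \eqref{T} extends across the axis as before, since $\rho\theta$ is square integrable. Adding half of \eqref{thetaE} to each identity in \eqref{ent} gives the two inequalities of Definition \ref{def:weak} in the limit. Testing \eqref{theta} with a cutoff whose gradient is supported in $(r_1,r_2)$ gives \eqref{mom}.

It remains to show that the axial energy tends to zero. Write $\theta=\theta^{\eps,N}$ and $\rho=\rho^\eps$. We distinguish the sets where $\rho\ge\bar\rho/2$ and $\rho<\bar\rho/2$, and apply Poincar\'e's inequality to $\rho^{\gamma/2}\theta$. Its constant is independent of $\eps$ for radial functions vanishing at $r=1$. This yields
\begin{align*}
\int\rho\theta^2dx&\le C\int\rho^\gamma\theta^2dx+CN^2\int(\rho-\bar\rho)^2dx\\
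&\le C\int\rho|\nabla\theta|^2dx+CN^2\int\big(|\nabla\rho^{\gamma/2}|^2+(\rho-\bar\rho)^2\big)dx .
\end{align*}
By \eqref{thetaE}, \eqref{ent} and Lemma \ref{lem:exp}, the last line is integrable over $(0,\infty)$, uniformly in $\eps$. The left hand side is nonincreasing, so it is at most $C_N/t$. Together with \eqref{tail} and \eqref{exp}, this proves that $\E(t)\to0$.
\end{proof}

\subsection{Nested rings}
Fix a nondecreasing Lipschitz function $\chi$ such that $\chi=0$ on $[0,1]$, $\chi(1+s)=s|\log s|^{-2}$ for small $s>0$, and $\chi=1$ on $[2,\infty)$. Then $\sqrt\chi\in H^1(0,2)$. We take $u_0=0$ and $\rho_0=\sum_{n\ge0}\rho^{(n)}$, where
\begin{equation}\label{rings}
\rho^{(0)}(r)=\chi(r/\alpha_0),\qquad
\rho^{(n)}(r)=\delta_n\Big(1-\frac r{\beta_n}\Big)_+^2\chi(r/\alpha_n)\quad(n\ge1).
\end{equation}
Here $\alpha_0=1/4$ and $\delta_n=4^{-n}$. The radii will be chosen later, subject to
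\begin{equation}\label{order}
0<36\,\alpha_n\le\beta_n<\alpha_{n-1}.
\end{equation}

For $n\ge1$, let $\mu_n=\int\rho^{(n)}r\,dr$ and $h_n=\sum_{j\ge n}\mu_j$. Then $\mu_n\ge\delta_n\beta_n^2/20$ and $h_{n+1}\le\delta_{n+1}\alpha_n^2/2$. Since also $\rho_0\le\delta_n$ on $[0,\beta_n]$, we have
\begin{equation}\label{masses}
h_n\le2\mu_n,\qquad h_n\le\delta_n\beta_n^2 .
\end{equation}

\begin{lemma}\label{lem:K}
These data are admissible, and \eqref{size} is bounded independently of the radii.
\end{lemma}
\begin{proof}
The supports are disjoint, so $\rho_0\le1$. The Dirichlet integral is scale invariant in the plane, which gives $\|\nabla\sqrt{\rho^{(n)}}\|_{L^2}^2\le C\delta_n$. Let $G(r)=\int_0^r\chi(s/\alpha_n)s\,ds$. For $r\le\beta_n$ we have $m_0(r)\ge c\delta_nG(r)$ and $r(\rho^{(n)}_r)_-\le2\delta_n\beta_n^{-1}G'(r)$. So the $n$-th ring contributes to $I_-$ at most
\[
C\sqrt{\delta_n}\,\beta_n^{-1}\int_{\alpha_n}^{\beta_n}G'G^{-1/2}dr\le C\sqrt{\delta_n}.
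\]
Both bounds are summable, and $\rho^{(0)}$ is nondecreasing.
\end{proof}

We can thus fix $K$ in \eqref{rep} before choosing the radii. The next lemma shows that a small ring with a much smaller hole cannot spread far.

\begin{lemma}\label{lem:confine}
Let $n\ge1$, $T>0$ and $R\in(0,1)$. Put $\vartheta=e^{-KT}$ and $\alpha_n=\vartheta\beta_n/36$. If $\beta_n$ is sufficiently small in terms of $n$, $T$, $R$ and $K$, then
\[
m(t,R/2)\ge h_n\qquad\text{for }0\le t\le T,
\]
for any choice of the other radii satisfying \eqref{order}.
\end{lemma}
\begin{proof}
We write $\alpha,\beta,\delta$ for $\alpha_n,\beta_n,\delta_n$. For $0<h<h_n$, let $z=(h_n-h)/(\delta\beta^2)$, which lies in $(0,1]$ by \eqref{masses}. We claim that
\begin{equation}\label{neg}
-\int_h^{h_n}\Theta\sigma_0\,dh'\ge\frac\vartheta{12}\,\delta\beta\,z^{2/3}\qquad\text{for }t\le T.
\end{equation}

Suppose first that $h=m_0(\beta y)$ with $2\alpha/\beta\le y<1$. Then $\sigma_0\le0$ on $(h,h_n)$ and $z\le(1-y)^3$. By \eqref{change},
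\[
\int_h^{h_n}(\sigma_0)_-\,dh'=2\delta\beta\int_y^1(1-s)s\,ds\ge\frac13\,\delta\beta\,(1-y)^2 ,
\]
and \eqref{neg} follows. If $h<m_0(2\alpha)$, the same computation with $y=2\alpha/\beta$ shows that the integral of $(\sigma_0)_-$ is at least $\delta\beta/6$. On the other hand,
\[
\int_0^{h_n}(\sigma_0)_+\,dh'\le\sum_{j\ge n}2\delta_j\alpha_j\le3\delta\alpha=\frac\vartheta{12}\,\delta\beta .
\]
Since $\vartheta\le\Theta\le1$, \eqref{neg} holds in this case too.

Fix $t\le T$, and let $r_*$ be the smallest radius with $m(t,r_*)=h_n$. We may assume that $r_*>R/4$. For $R/4\le r<r_*$ and $h=m(t,r)$, we integrate $(r\rho)_r=r\rho_r+\rho$ from $r$ to $r_*$. By \eqref{rep} and \eqref{neg},
\[
r\rho(t,r)\ge-\int_h^{h_n}\sigma\,dh'-\frac4R(h_n-h)
\ge\frac\vartheta{12}\delta\beta z^{2/3}-K(\delta\beta^2z)^{3/4}-\frac4R\delta\beta^2z .
\]
For small $\beta$, the right hand side is at least $\vartheta\delta\beta z^{2/3}/24$. Since $z_r=-r\rho/(\delta\beta^2)$, it follows that $(z^{1/3})_r\le-\vartheta/(72\beta)$. Hence $r_*\le R/4+72\beta/\vartheta$, which is at most $R/2$ for small $\beta$.
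\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:slow}]
Let $T_0=0$, and choose an increasing sequence $T_n\to\infty$ with $\omega(T_n)\le2^{-n}$. We select the radii inductively.

Suppose that $\rho^{(n-1)}$ has been fixed. For small $\eta>0$, the function $\eta\mapsto\sigma_0(h_n+\eta)$ depends only on this ring. As in the proof of Theorem \ref{theo:cavity}(b), it is comparable to $\eta^{-1/2}|\log\eta|^{-1}$. Lemma \ref{lem:wall} therefore gives $R_n\in(0,1)$, independent of all the inner rings, such that
\[
m(t,R_n)\le h_n\qquad\text{for }t\le T_n .
\]
We then choose $\beta_n<\alpha_{n-1}$ and $\alpha_n$ according to Lemma \ref{lem:confine}, with $T=T_n$ and $R=R_n$.

Once all the rings are chosen, the two lemmas give $m(t,R_n/2)=m(t,R_n)=h_n$ for $t\le T_n$. In other words,
\begin{equation}\label{gap}
\rho=0\quad\text{on }[0,T_n]\times(R_n/2,R_n),\qquad n\ge1 .
\end{equation}

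Let $\theta_0$ be equal to $\theta_n=(2^{1-n}/\mu_n)^{1/2}$ on the support of $\rho^{(n)}$ for $n\ge1$, and to zero elsewhere. Then $\int\rho_0\theta_0^2\,r\,dr=2$. Lemma \ref{lem:axial} provides a weak solution in $\Omega$ with $\E(t)\to0$. By Lemma \ref{lem:K} and Proposition \ref{prop:limit}, its initial energy, initial entropy and density are bounded independently of $\omega$.

By \eqref{gap} and \eqref{mom}, we have $\int_0^{R_n/2}\rho\theta\,r\,dr\ge\mu_n\theta_n$ for almost all $t\le T_n$. The mass in this region is $h_n\le2\mu_n$. The Cauchy--Schwarz inequality now gives, for almost all $t\in[T_{n-1},T_n]$,
\[
\E(t)\ge\pi\int_0^{R_n/2}\rho\theta^2\,r\,dr\ge\pi\,\frac{(\mu_n\theta_n)^2}{2\mu_n}\ge2^{1-n}\ge\omega(T_{n-1})\ge\omega(t).
\]
These intervals cover $[0,\infty)$, and the theorem is proved.
\end{proof}

\end{document}
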